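# A short proof of the Creutz–Voloch theorems on the Brauer–Manin set of a constant curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ and $D$ be curves over a finite field $\mathbb F$, with $C$ of genus at least $2$, and let $K=\mathbb F(D)$. Creutz and Voloch showed that the Brauer–Manin set of $C_K$ is the union of $C(K)$ and the Mordell–Weil sieve set, and that it equals $C(\mathbb F)$ when $D$ has smaller genus than $C$. We deduce both theorems from the standard description of the Brauer–Manin set of a curve by short arguments with Riemann–Roch and field theory. The proof is the same for all curves of genus at least $2$ and in all characteristics.

## 1. Introduction

Let $\mathbb F=\mathbb F_q$ have characteristic $p$. Let $C$ and $D$ be smooth, proper, geometrically irreducible curves over $\mathbb F$, with genera $g\ge1$ and $g_D$ and Jacobians $J$ and $J_D$. Put $K=\mathbb F(D)$, and embed $C$ in $J$ using an $\mathbb F$-rational divisor of degree $1$.

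The completion $K_v$ of $K$ at a place $v$ is a Laurent series field over its residue field $\mathbb F_v$. For a proper $\mathbb F$-variety $X$, the space $X(\mathbb A)=\prod_vX(K_v)$ is compact. The points of its closed subset $\prod_vX(\mathbb F_v)$ are called *reduced*. Reduction at all places is a continuous retraction $r$ onto this subset. The *Mordell–Weil sieve set* is
$$C^{\rm MW}=\overline{r(J(K))}\ \cap\ \prod_vC(\mathbb F_v).$$
Let $C(\mathbb A)^{\rm Br}$ be the set of adelic points orthogonal to $\operatorname{Br}(C_K)$. We prove the two main results of Creutz and Voloch.

**Theorem A** ([CV1, Theorem 1.1]). *If $g\ge2$, then $C(\mathbb A)^{\rm Br}=C(K)\cup C^{\rm MW}$.*

**Theorem B** ([CV1, Theorem 1.5]). *If $g_D<g$, then $C(\mathbb A)^{\rm Br}=C(K)=C(\mathbb F)$.*

The condition $g\ge2$ is the standing hypothesis of [CV1].

### The starting point

For any curve over a global function field, embedded in a Jacobian with finite Tate–Shafarevich group, one has
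$$C(\mathbb A)^{\rm Br}=C(\mathbb A)\cap\overline{J(K)}\qquad\text{inside }J(\mathbb A).\tag{1}$$
This is Scharaschkin's identity, proved for function fields in [PV, Remark 4.5 and Proposition 4.6]. It applies here because a constant abelian variety has finite Tate–Shafarevich group [M, Theorem 3].

These general results are also inputs to [CV1] (see the proofs of Propositions 2.2 and 4.5 there). They turn the problem into that of determining the intersection in (1). Beyond (1), our proofs of Theorems A and B use only textbook facts about fields, curves and abelian varieties.

### Previous work

The only proof of Theorems A and B that I know is the one in [CV1]. For Theorem A it passes to descent along isogenies and then uses:

1. the Artin–Milne and Rössler description, by differential forms, of the flat cohomology of the kernel of Frobenius;
2. the canonical map of $C$, with separate arguments for non-hyperelliptic curves, hyperelliptic curves with $p$ odd, and hyperelliptic curves with $p=2$ (the last uses Witt vectors, and its details are omitted);
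3. the González-Avilés–Tan Hasse principle for finite group schemes, in an induction up the Frobenius tower;
4. a comparison of flat descent, étale descent and the sieve for reduced points, relying on [CVV].

Theorem B is then obtained from a classification of the reduced Brauer–Manin points of an abelian variety, together with an argument about algebraic subgroups of $J$ contained in $W^{g_D}(C)$.

Theorem A was later extended to isotrivial curves in [CPV], and Theorem B is an input to the work on étale descent in [CV2]. Nonisotrivial curves are treated in [PV] and [CV3].

### What is new

Our proof needs none of items 1–4. We compare two components $x_v,x_w$ of an adelic point by subtracting them in a field containing both $K_v$ and $K_w$. The difference is infinitely divisible by Frobenius, so it is defined over a perfect subfield. Since $C$ meets a nontrivial translate of itself in a finite set, either $x_v$ is constant or $x_v=x_w$. This gives Theorem A. Theorem B follows because a divisor of degree $g_D+1$ moves on $D$, whereas a general effective divisor of that degree on $C$ does not.

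The proofs are complete in §§2–4. Section 5 is not needed for them. It recovers the two descent theorems of [CV1], including the hyperelliptic case in characteristic $2$. It also strengthens Theorem B to all pairs for which $J$ is not an isogeny factor of $J_D$.

Several ideas are borrowed. Intersecting a subvariety with cosets of highly $p$-divisible subgroups is the method of [AV] and [PV], and [PV] also uses composita of separable extensions. The limit $F^{n!}\to r$ is from [PV, Remark 1.3]. The map $\psi$ and the divisibility argument in Lemma 3 are from [CV1, §5].

## 2. Two consequences of Riemann–Roch

We write $(P)$ for the divisor of a point $P$, to distinguish sums of divisors from sums in $J$.

**Lemma 1.** *Work over any algebraically closed field containing $\mathbb F$.*

(a) *If $E$ is an effective divisor on $C$ with $\deg E<g$ and $h^0(E)=1$, then $h^0(E+(Q))=1$ for all but at most $2g-2$ points $Q\in C$.*

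(b) *If $g\ge2$ and $t\in J$ is nonzero, then $C\cap(C-t)$ is finite.*

*Proof.* (a) Let $\kappa$ be a canonical divisor. By Riemann–Roch, $h^0(\kappa-E)=g-\deg E>0$, so some nonzero differential $\omega$ has $\operatorname{div}\omega\ge E$. If $Q$ is not a zero of $\omega$, then $h^0(\kappa-E-(Q))=h^0(\kappa-E)-1$. Riemann–Roch now gives $h^0(E+(Q))=1$.

(b) Fix a point $P$ of the intersection, and let $Q$ be any other. Then
$$(P+t)+(Q)\sim(P)+(Q+t).$$
These effective divisors are distinct, since $P$ does not occur on the left. So $h^0((P+t)+(Q))\ge2$. By (a) with $E=(P+t)$, there are only finitely many such $Q$. ∎

## 3. Proof of Theorem A

Let $F:J\to J$ be the Frobenius isogeny, which raises coordinates to the $q$-th power.

Recall that each extension $K_w/K$ is separable, meaning that $M\otimes_KK_w$ has no nonzero nilpotents for every field $M\supseteq K$. Indeed, if $u\in K$ is a uniformizer at $w$, then $K^{1/p}=K(u^{1/p})$ and $u$ is not a $p$-th power in $K_w$, so MacLane's criterion applies.

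**Proposition 2.** *Let $g\ge2$, and let $x=(x_v)\in C(\mathbb A)$ satisfy the following condition.*

$(*)$ *For any places $v\neq w$ and any $K$-embeddings of $K_v$ and $K_w$ in a field $L\supseteq K$, we have $x_w-x_v\in F^nJ(L)$ for all $n\ge1$.*

*Then $x$ is reduced or $x\in C(K)$.*

*Proof.* Suppose that $x_v\notin C(\mathbb F_v)$ for some $v$, and let $w$ be any other place. Put $R=K_v\otimes_KK_w$. Since $K_w/K$ is separable, $R$ is a geometrically reduced $K_v$-algebra. Hence its localizations at minimal primes are fields, these fields are separable over $K_v$, and $R$ embeds in their product.

Let $L$ be one of these fields, and let $k=\bigcap_nL^{q^n}$ be its largest perfect subfield. Algebraic extensions of perfect fields are perfect, so $k$ is algebraically closed in $L$. Since $L/K_v$ is separable,
$$k\cap K_v=\bigcap_nK_v^{q^n}=\mathbb F_v .$$

Put $t=x_w-x_v\in J(L)$. By $(*)$, the coordinates of $t$ in an affine chart defined over $\mathbb F$ are $q^n$-th powers for every $n$. Thus $t\in J(k)$. If $t\ne0$, the $k$-scheme $C_k\cap(C_k-t)$ is finite by Lemma 1(b). Its $L$-point $x_v$ then has coordinates algebraic over $k$. These coordinates lie in $k\cap K_v=\mathbb F_v$, contrary to the choice of $v$. Therefore
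$$x_v=x_w\quad\text{in }C(L),\text{ for each such }L.$$

Since $\mathbb F_v$ is the algebraic closure of $\mathbb F$ in $K_v$, the point $x_v$ lies over the generic point of $C$. Hence so does $x_w$. For every $f\in\mathbb F(C)$, the equality
$$f(x_v)\otimes1=1\otimes f(x_w)$$
holds in each $L$, and therefore in $R$. Expanding in a $K$-basis of $K_w$ that contains $1$ shows that $f(x_v)$ and $f(x_w)$ are the same element of $K$. So $x_v\in C(K)$ and $x_w=x_v$. As $w$ was arbitrary, $x\in C(K)$. ∎

*Proof of Theorem A.* If $z\in K_v$ is integral, then $z^{q^{n!}}$ tends to the constant term of $z$. So $F^{n!}a\to r(a)$ for each $a\in J(K)$, and hence $\overline{r(J(K))}\subseteq\overline{J(K)}$. By (1),
$$C(K)\cup C^{\rm MW}\subseteq C(\mathbb A)^{\rm Br}.$$

For the reverse inclusion, let $\phi:J'\to J$ be any isogeny over $\mathbb F$. The group $J(K)/\phi J'(K)$ is finitely generated and killed by $\deg\phi$, so it is finite. Thus $J(K)+\phi J'(\mathbb A)$ is a finite union of translates of a compact set. In particular it is closed, so
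$$\overline{J(K)}\subseteq J(K)+\phi J'(\mathbb A).\tag{2}$$

Now let $x\in C(\mathbb A)\cap\overline{J(K)}$. By (2) with $\phi=F^n$, there is $a_n\in J(K)$ with $x_v-a_n\in F^nJ(K_v)$ for all $v$. Subtracting these relations for two places gives $(*)$. By Proposition 2, either $x\in C(K)$ or $x$ is reduced. In the second case, continuity of $r$ gives $x=r(x)\in\overline{r(J(K))}$, so $x\in C^{\rm MW}$. ∎

## 4. Proof of Theorem B

Let $x\in C^{\rm MW}$. A point $P\in D(\overline{\mathbb F})$ is a place $v$ together with an $\mathbb F$-embedding $\sigma:\mathbb F_v\to\overline{\mathbb F}$. Setting $\psi(P)=\sigma(x_v)$ defines a Galois-equivariant map of sets
$$\psi:D(\overline{\mathbb F})\to C(\overline{\mathbb F}),$$
which we extend linearly to divisors. Since $J(K)=\operatorname{Mor}_{\mathbb F}(D,J)$, the definition of $C^{\rm MW}$ says that on each finite set of points, $\psi$ agrees with some $\mathbb F$-morphism $D\to J$.

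**Lemma 3.** *The map $\psi$ preserves linear equivalence, and so induces a homomorphism $\psi_*:J_D(\overline{\mathbb F})\to J(\overline{\mathbb F})$. If $\psi$ has finite image, then $x\in C(\mathbb F)$.*

*Proof.* Let $\sum n_P(P)$ be a principal divisor, and choose $a:D\to J$ agreeing with $\psi$ on its support. By the Albanese property of $J_D$, we have $\sum n_P\psi(P)=\sum n_Pa(P)=0$ in $J$. So the degree-zero divisor $\sum n_P(\psi(P))$ is principal.

Fix $P_0\in D(\overline{\mathbb F})$. Every degree-zero class on $D$ has the form $[E-g_D(P_0)]$ with $E$ effective. So if $\psi$ has finite image, then $\psi_*$ has finite image. Since $J_D(\overline{\mathbb F})$ is divisible, this forces $\psi_*=0$, and so $\psi$ is constant. By Galois equivariance its value lies in $C(\mathbb F)$, and every $x_v$ equals that value. ∎

*Proof of Theorem B.* Since $g_D<g$, every morphism $D\to C$ is constant, so $C(K)=C(\mathbb F)$. If $g=1$, then $C=J$, the finite set $J(K)$ is closed, and (1) finishes the proof. If $g\ge2$, then by Theorem A it suffices to show that $C^{\rm MW}\subseteq C(\mathbb F)$.

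Let $x\in C^{\rm MW}$, and suppose that $\psi$ has infinite image. Starting from the zero divisor and applying Lemma 1(a) a total of $g_D+1\le g$ times, we find an effective divisor $E$ of degree $g_D+1$ on $D_{\overline{\mathbb F}}$ with
$$h^0(\psi(E))=1.$$
Let $Q\in D(\overline{\mathbb F})$ be arbitrary. Since $E-(Q)$ has degree $g_D$, Riemann–Roch gives $E\sim(Q)+E'$ with $E'$ effective. By Lemma 3,
$$\psi(E)\sim(\psi(Q))+\psi(E').$$
As $h^0(\psi(E))=1$, these two divisors are equal. So every value $\psi(Q)$ lies in the finite support of $\psi(E)$, a contradiction. Hence $\psi$ has finite image, and $x\in C(\mathbb F)$ by Lemma 3. ∎

## 5. Complements

Throughout this section $g\ge2$.

### 5.1. The descent theorems

Let $\phi:J'\to J$ be an isogeny over $\mathbb F$. For each field $L\supseteq K$ there is an exact sequence in flat cohomology
$$J'(L)\xrightarrow{\ \phi\ }J(L)\xrightarrow{\ \delta_\phi\ }H^1(L,\ker\phi)\longrightarrow H^1(L,J').$$
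A point $x\in C(\mathbb A)$ *survives* $\phi$ if some class $\xi\in H^1(K,\ker\phi)$ restricts to $\delta_\phi(x_v)$ at every place $v$.

**Proposition 4** ([CV1, Theorems 1.2 and 1.3]). *Let $x\in C(\mathbb A)$.*

(a) *The point $x$ survives every $F^n$ if and only if $x$ is reduced or $x\in C(K)$.*

(b) *If $x$ is reduced, then $x$ survives every étale isogeny if and only if $x\in C^{\rm MW}$.*

*Proof.* (a) Suppose $x$ survives $F^n$, with class $\xi$. For $L$ as in $(*)$ we have $\delta_{F^n}(x_v)=\xi|_L=\delta_{F^n}(x_w)$, so $x_w-x_v\in F^nJ(L)$. If this holds for all $n$, Proposition 2 applies. Conversely, global points survive every isogeny. Reduced points survive $F^n$ with $\xi=0$, because $F$ is bijective on $J(\mathbb F_v)$.

(b) Points of $C^{\rm MW}$ lie in $\overline{J(K)}$, so they survive every isogeny by (2).

For the converse we use the étale isogenies $\phi_m=1-F^m$, as in the proof of [CV1, Theorem 5.1]. Let $N$ be the order of the Tate–Shafarevich group of $J_K$, and let $m$ be a positive multiple of $N!$. Put $\nu=\sum_{i=0}^{N-1}F^{im}$, so that $\phi_{Nm}=\phi_m\nu$.

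Suppose $x$ survives $\phi_{Nm}$, with class $\xi$. The image $\eta$ of $\xi$ in $H^1(K,J)$ is locally trivial and is fixed by $F^{Nm}$. Thus $\eta$ is a periodic point of $F$ in a set of $N$ elements. It is therefore fixed by $F^m$, and $\nu\eta=N\eta=0$.

It follows that $\nu\xi=\delta_{\phi_m}(a)$ for some $a\in J(K)$. Since $\nu\xi$ restricts to $\delta_{\phi_m}(x_v)$, we get $x_v-a\in(1-F^m)J(K_v)$ for all $v$. Reducing, we see that $x$ and $r(a)$ agree at every place of degree dividing $m$. Any finite set of places is covered by a suitable $m$, so $x\in C^{\rm MW}$. ∎

### 5.2. A stronger form of Theorem B

**Theorem C.** *If $J$ is not an isogeny factor of $J_D$ over $\mathbb F$, then $C(\mathbb A)^{\rm Br}=C(K)=C(\mathbb F)$.*

This was known when $J$ has only finitely many abelian subvarieties [CV1, Corollary 5.6]. The corresponding statement for reduced points surviving all finite étale torsors, including nonabelian ones, is [CV2, Theorem 1.3]. To my knowledge, Theorem C is new in general.

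We use Weil's bound [W]. If $k/\mathbb F$ is finite, $P_0\in D(k)$, and $\chi$ is a nontrivial character of $J_D(k)$, then
$$\Big|\sum_{P\in D(k)}\chi\big([(P)-(P_0)]\big)\Big|\le(2g_D-2)|k|^{1/2}.$$

*Proof.* A nonconstant morphism $D\to C$ would induce a surjection $J_D\to J$, so $C(K)=C(\mathbb F)$. By Theorem A, it suffices to construct such a surjection from any $x\in C^{\rm MW}\setminus C(\mathbb F)$.

Fix $P_0\in D(\overline{\mathbb F})$, and let $k=\mathbb F_{q^{n!}}$ with $n$ large. Put
$$N=|D(k)|,\qquad s=|\psi(D(k))|,\qquad H=\psi_*(J_D(k))\subseteq J(k).$$
As $n\to\infty$, we have $N\sim|k|$ and $|J(k)|\sim|k|^g$ by the Weil estimates, and $s\to\infty$ by Lemma 3.

By Lemma 1(a), at least $(s-2g+2)^g/g!$ effective divisors $E$ of degree $g$ supported on $\psi(D(k))$ have $h^0(E)=1$. Their classes $[E-g(\psi(P_0))]$ are distinct elements of $H$. Since $g\ge2$, for large $n$ we get
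$$|H|\ge(s-2g+2)^g/g!\ge2s.\tag{3}$$

Nontrivial characters of $H$ pull back to nontrivial characters of $J_D(k)$. So Cauchy–Schwarz, orthogonality and Weil's bound give
$$\frac{N^2}{s}\le\#\{(P,Q)\in D(k)^2:\psi(P)=\psi(Q)\}
=\frac1{|H|}\sum_{\chi\in\widehat H}\Big|\sum_{P\in D(k)}\chi\big(\psi(P)-\psi(P_0)\big)\Big|^2
\le\frac{N^2}{|H|}+4g_D^2|k|.$$
With (3), this yields $N^2/(2s)\le4g_D^2|k|$. Hence $s\ge c|k|$ for a constant $c>0$ independent of $n$. By (3) again, the index $[J(k):H]$ is at most some integer $B$ independent of $n$. The image of $\psi_*$ therefore contains $B!\,J(\overline{\mathbb F})=J(\overline{\mathbb F})$.

Finally, fix a prime $\ell\ne p$. Choose finitely many degree-zero divisors whose classes $\psi_*$ maps onto $J(\overline{\mathbb F})[\ell]$, and an $\mathbb F$-morphism $a:D\to J$ agreeing with $\psi$ on their supports. The image of the induced homomorphism $J_D\to J$ is an abelian subvariety with $\ell^{2g}$ geometric points killed by $\ell$. It has dimension $g$, so it is $J$. ∎
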